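\documentclass[aps,12pt]{revtex4}

\usepackage{amsmath}

\begin{document}

\title{Nonlinear Stability of Incoherent Crossing Sea States \\
against Disturbances of Arbitrary Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nonlinear stability of two incoherent crossing sea states is established
from the coupled wave-kinetic equations. For symmetric single-peaked spectra,
we obtain an index $b$ such that $b<1$ implies explicit bounds on the wave
intensities, valid for all times and for periodic disturbances of any
amplitude and period. For Lorentzian and Gaussian spectra of arbitrary widths
the criterion is sharp, since the seas are both linearly and nonlinearly
unstable when $b>1$. For Lorentzian spectra just above the threshold, the mean
square modulation produced by the instability is at most of order
$(b-1)^{5/2}$.
\end{abstract}

\maketitle

Freak waves are a serious hazard to ships and offshore structures
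\cite{Kharif-Pelinovsky}. One mechanism that can produce them is the
modulational instability of Stokes waves \cite{Benjamin-Feir}, which can be
stronger when two wave systems cross \cite{Onorato-etal}. A real sea has
random phases, and for a single sea state the resulting spectral width is
known to weaken the instability \cite{Alber,Crawford-etal,AAPS}. Shukla,
Marklund, and Stenflo \cite{Shukla-etal} found the same effect for crossing
seas. They derived two coupled wave-kinetic equations, solved the linear
dispersion relation for Lorentzian spectra of equal widths, and showed that
the growth rate vanishes when the width is large enough.

More recently, Athanassoulis and Gramstad \cite{Athanassoulis-Gramstad}
obtained the linear stability condition for crossing seas with general
spectra. They pointed out that large inhomogeneities are not well understood,
and might behave differently from small ones even when the spectrum is stable.
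For a single sea on a circle, Athanassoulis \cite{Athanassoulis} proved that a
disturbance of size $\epsilon$ of a stable spectrum remains small for times of
order $\epsilon^{-1/5}$. Stability for all times is known for the related
Hartree equation when the interaction is defocusing, so that the interaction
energy is positive \cite{Lewin-Sabin,Chen-etal}. Whenever the coherent seas
are modulationally unstable, however, that energy can be negative. It is
therefore natural to ask whether a finite disturbance can bring back the
instability which the broadening has removed. The present Letter answers this
question.

In the following, we show that for a wide class of spectra, which contains all
pairs of Lorentzians, the condition for linear stability also controls the
nonlinear evolution. The bounds hold for all times and all values of the
coupling constants compatible with that condition, and they require neither
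small disturbances nor integrability. We use the energy--Casimir method
\cite{Gardner,Holm-etal}. The main step is a lower bound on the free energy
whose constant is given exactly by linear response theory, although the bound
holds at every amplitude. Inequalities of this type, with non-optimal
constants, are due to Frank {\it et al.} \cite{Frank-etal}, whose
decomposition of a distribution into filled Fermi seas we also use. Our sharp
constant comes from a trace formula for the Schr\"odinger operator
\cite{Zakharov-Faddeev,Marchenko-Ostrovskii}. Related spectral methods have
been applied to the Peierls problem \cite{Belokolos} and to the periodic
Lieb--Thirring inequality \cite{Frank-Gontier-Lewin}.

The wave-kinetic equations of Ref.\ \cite{Shukla-etal} for two comoving sea
states $j=A,B$ are
\begin{equation}\label{eq:kinetic}
  \frac{\partial\rho_j}{\partial t}+2\alpha p\frac{\partial\rho_j}{\partial x}
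  -2V_j\sin\left(\frac12
  \stackrel{\leftarrow}{\frac{\partial}{\partial x}}
  \stackrel{\rightarrow}{\frac{\partial}{\partial p}}\right)\rho_j=0 ,
\end{equation}
with
\begin{equation}
  V=GI ,\qquad
  G=\begin{pmatrix}\xi&2\zeta\\ 2\zeta&\xi\end{pmatrix},\qquad
  I_j=\int dp\,\rho_j .
\end{equation}
Here $\rho_A=(2\pi)^{-1}\int d\mu\,e^{ip\mu}\langle
A^*(x+\mu/2)A(x-\mu/2)\rangle$ is the Wigner function of the envelope $A$, and
similarly for $B$. The angular bracket is the ensemble average, $\alpha>0$ is
the dispersion coefficient, and the nonlinear coefficients $\xi$ and $\zeta$
can have either sign. The Gaussian closure of Ref.\ \cite{Alber} merely
replaces $\xi$ by $2\xi$. We omit the index $j$ in statements about one sea.

We take background spectra $\rho_0(p)$ which are even, continuously
differentiable, and vanish at infinity, and which have intensities $I_0>0$. We
assume that their slope is bounded by that of some Lorentzian, i.e.
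\begin{equation}\label{eq:class}
  0\le-\frac{d\rho_0}{dp}\le
  -\frac{d}{dp}\left(\frac{J}{\pi}\frac{y}{p^2+y^2}\right),\qquad p>0 ,
\end{equation}
for some constants $J,y>0$, which may differ between the seas. This implies
$I_0\le J$. Gaussians are included, and for a Lorentzian of width $p_W$ we
take $J=I_0$ and $y=p_W$. We write the set where $\rho_0>\lambda$ as
$|p|<k_\lambda$, with $k_\lambda=0$ for $\lambda\ge\rho_0(0)$.

For perturbations proportional to $\exp(iKx+\Gamma t)$ with $\Gamma>0$, the
dispersion relation of Ref.\ \cite{Shukla-etal} reads
\begin{equation}\label{eq:disprel}
  \det(1+\Delta G)=0,\qquad
  \Delta_j(K,\Gamma)=\int dp\,
  \frac{2\alpha Kp\,[\rho_{j0}(p-K/2)-\rho_{j0}(p+K/2)]}
  {\Gamma^2+4\alpha^2K^2p^2},
\end{equation}
where $\Delta=\mathrm{diag}(\Delta_A,\Delta_B)$. The integrand is
non-negative, and $\Delta_j\le I_{j0}/\Gamma$. Decomposing $\rho_0$ into its
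level sets, we find that for $K>0$ the static response
$\chi(K)=\Delta(K,0)$ of one sea is
\begin{equation}\label{eq:chi}
  \chi(K)=\frac{1}{\alpha K}\int_0^{\rho_0(0)}d\lambda\,
  \ln\left|\frac{2k_\lambda+K}{2k_\lambda-K}\right|
  \le\frac{2J}{\alpha(K^2+4y^2)} .
\end{equation}
The right-hand side is the response of the Lorentzian in (\ref{eq:class}), and
the inequality follows by using $k_\lambda$ as the integration variable. We
put $\chi(0)=\int_0^{\rho_0(0)}d\lambda/(\alpha k_\lambda)$, so that
$\chi(0)\le\liminf_{K\to0}\chi(K)$ by Fatou's lemma, and we let
$\hat\chi=\sup_K\chi(K)$. Our stability index is
\begin{equation}\label{eq:b}
  b=\frac12\left[\sqrt{\xi^2(\hat\chi_A-\hat\chi_B)^2
  +16\zeta^2\hat\chi_A\hat\chi_B}-\xi(\hat\chi_A+\hat\chi_B)\right]_+ ,
\end{equation}
where $[z]_+=\max(z,0)$. It is the positive part of the largest eigenvalue of
$-\hat\chi^{1/2}G\hat\chi^{1/2}$, with
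$\hat\chi=\mathrm{diag}(\hat\chi_A,\hat\chi_B)$.

If $\rho_0$ is a convex function of $p^2$, then
$\hat\chi=\chi(0)=\lim_{K\to0}\chi(K)$. Indeed, such a spectrum is a positive
superposition of the profiles $[k^2-p^2]_+$. With $z=K/2k$, each of them has
\[
  \alpha\chi(K)=k\left(1+\frac{1-z^2}{2z}\ln\left|\frac{1+z}{1-z}\right|\right)
  \le2k=\alpha\chi(0).
\]
In particular, $\hat\chi=I_0/(2\alpha p_W^2)$ for a Lorentzian of width $p_W$,
and also for a Gaussian with standard deviation $p_W$.

We now consider finite disturbances whose statistics have an arbitrary period
$L$, and denote the mean over a period by an overbar. We represent each sea by
its coherent modes (cf.\ Ref.\ \cite{Christodoulides-etal}),
\begin{equation}\label{eq:modes}
  \langle A(x_1)A^*(x_2)\rangle
  =\int_{-\infty}^\infty dq\,w(q)\,u_q(x_1)u_q^*(x_2),\qquad
  u_q(x+L)=e^{iqL}u_q(x).
\end{equation}
The weight $w\ge0$ is integrable, $\overline{|u_q|^2}=1$, and distinct modes
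whose labels differ by a multiple of $2\pi/L$ are orthogonal. Equation
(\ref{eq:modes}) is the Bloch eigenfunction expansion of a periodic
correlation function with an absolutely continuous mean spectrum. The
background has $w=\rho_0$ and $u_q=e^{iqx}$. Equation (\ref{eq:kinetic}) is
the Wigner transform of the evolution in which $w$ is constant and
\begin{equation}\label{eq:nls}
  i\frac{\partial u_q}{\partial t}=-\alpha u_q''+Vu_q,\qquad
  I=\int dq\,w\,|u_q|^2 ,
\end{equation}
where the prime denotes $\partial/\partial x$.

The size of the disturbance is measured by the free energy
\begin{equation}\label{eq:S}
  S=\alpha\int_0^\infty d\lambda\,s(\lambda),\qquad
  s(\lambda)=\int_{w>\lambda}dq\left(\overline{|u_q'|^2}-k_\lambda^2\right)
  +\frac43k_\lambda^3 ,
\end{equation}
and by the conserved excess $m=\int dq\,[w-\rho_0(0)]_+$. We have $s\ge0$,
since among orthonormal families the integral in $s$ is minimized by the plane
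waves with $|q|<k_\lambda$. Our only assumption on the initial state
(\ref{eq:modes}) is that $S$ is finite. For example, a sea with spectrum $w$
and a periodic phase modulation, $u_q=\exp[iqx+i\theta(x)]$, has
\begin{equation}\label{eq:example}
  S=\alpha\,\overline{\theta'^{\,2}}\int dq\,w
  +\alpha\int dq\int_{\rho_0(q)}^{w(q)}d\lambda\,(q^2-k_\lambda^2).
\end{equation}
Any disturbance that is created by an external refracting potential, however
strong, has $w=\rho_0$ and thus $m=0$. If $\int dp\,p^2\rho_0$ is finite,
Fatou's lemma applied to the term $k_\lambda^2$ in (\ref{eq:S}) shows that
$S\to0$ and $m\to0$ whenever $w\to\rho_0$ in $L^1$ and
$\int dq\,w\overline{|u_q'|^2}\to\int dp\,p^2\rho_0$.

We first note that the solutions exist for all times (for a single sea on a
circle, see Ref.\ \cite{Athanassoulis} and the work of Hadama and Rout cited
there). Bourgain's embedding $X^{0,3/8}\subset L^4$ for periodic functions
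\cite{Bourgain}, applied to a free wave which is cut off to a time interval of
length $T\le1$, gives
\[
  \|\exp(i\alpha t\partial_x^2)f\|_{L^4([0,T]\times[0,L])}
  \le CT^{1/8}\|f\|_{L^2(0,L)} .
\]
A Galilean transformation extends this to Bloch functions, with $C$
independent of $q$. By duality and the Christ--Kiselev lemma
\cite{Christ-Kiselev}, the Duhamel integral maps $L^{4/3}$ into $C_tL^2_x$
with norm $O(T^{1/8})$, and into $L^4$ with norm $O(T^{1/4})$. As $4/3<2<4$,
Minkowski's inequality carries these estimates over to $\sqrt w\,u_q$, viewed
as a function of $(t,x)$ with values in $L^2(dq)$. The cubic terms map $L^4$
into $L^{4/3}$. The contraction principle thus gives a unique solution in
$C_tL^2_x\cap L^4$, depending continuously on the data, on a time interval
determined by the $\overline{I_j}$. The linear equation (\ref{eq:nls}) with
real $V\in L^2$ is unitary, as is seen by approximating $V$ by smooth
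potentials. Hence the modes stay orthonormal, the $\overline{I_j}$ are
constant, and the solution is global. The same estimates for the
differentiated equations propagate $H^1$ and $H^2$ regularity. The energy
$\alpha\sum_j\int dq\,w_j\overline{|u_{jq}'|^2}+\frac12\overline{I\cdot GI}$
is then conserved, for $H^2$ data by differentiation and for $H^1$ data by
approximation.

The energy of a Lorentzian sea is infinite, and we therefore use
\begin{equation}\label{eq:F}
  F=\mathcal S+\tfrac12\,\overline{\delta I\cdot G\,\delta I},\qquad
  \mathcal S=S_A+S_B,\qquad \delta I_j=I_j-I_{j0}.
\end{equation}
Its initial value $F_0$ is finite, since (\ref{eq:peak}) below shows that $I$
is bounded when $S$ is finite. Let us replace the weights $w$ by
$[w-\eta]_+$ with $\eta>0$, and restrict the integral in (\ref{eq:S}) to
$\lambda>\eta$. The truncated data have finite energy. The truncated $F$
differs from that energy by constants of the motion, and it is thus conserved.
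At $t=0$ it tends to $F_0$ as $\eta\to0$. By continuous dependence, the modes
with $w>\lambda$ converge in $L^2(dq\,dx)$ at each time, and along a
subsequence the intensities converge in $L^2(0,L)$ at almost every time. Since
$s(\lambda)$ is non-negative and lower semicontinuous, Fatou's lemma yields
\begin{equation}\label{eq:conservation}
  F(t)\le F_0\quad\text{for almost every }t .
\end{equation}

We next derive the sum rule which controls the negative part of $F$. Let $W$
be any real smooth function with period $L$. For $\mathrm{Im}\,E>0$, let
$\psi$ be the solution of $-\psi''+W\psi=E\psi$ that decays as $x\to+\infty$.
Then $\psi'/\psi$ is periodic, and $\kappa(E)=-i\,\overline{\psi'/\psi}$ is
the Floquet exponent. The decay gives $\mathrm{Im}\,\kappa>0$, and the identity
$\mathrm{Im}(\psi^*\psi')=\mathrm{Im}E\int_x^\infty|\psi|^2$ gives
$\mathrm{Re}\,\kappa>0$. From Floquet theory
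\cite{Marchenko-Ostrovskii,Johnson-Moser}, $\kappa$ is analytic and extends
continuously to the real axis, where $\nu(E)=2\,\mathrm{Re}\,\kappa(E)$ is the
measure, in $q$, of the Bloch states with energy below $E$.

Both $\kappa$ and $\sqrt E$ lie in the first quadrant, so that
$\sqrt E\,\kappa$ has a positive imaginary part. We define
$h(E)=\sqrt E\,\kappa-E+\overline W/2$. If $E=-z^2$ lies below the spectrum,
we write $\psi'/\psi=r-z$ and obtain
\begin{equation}\label{eq:riccati}
  W=r'+r^2-2zr,\qquad
  h(-z^2)=z\,\overline r+\tfrac12\overline W=\tfrac12\,\overline{r^2}.
\end{equation}
As $z\to\infty$ we have $r=-W/2z+O(z^{-2})$, and hence
$z^2h(-z^2)\to\overline{W^2}/8$. The measure $\sigma$ in the Herglotz
representation of $\sqrt E\,\kappa$ is given by
$\pi\,d\sigma=\mathrm{Im}(\sqrt E\,\kappa)\,dE$, and is carried by a
half-line. Letting $E\to-\infty$ in that representation fixes its linear and
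constant terms and, by monotone convergence, the mass of $\sigma$. Thus
\begin{equation}\label{eq:herglotz}
  h(E)=\int\frac{d\sigma(E_1)}{E_1-E},\qquad d\sigma\ge0,\qquad
  \int d\sigma=\frac18\,\overline{W^2}.
\end{equation}

For $E<0$ we have $\nu\,dE=2\pi\,d\sigma/\sqrt{|E|}$, while for $E=z^2>0$ we
have $\nu\,dE=[4z^2-2\overline W+4\,\mathrm{Re}\,h(z^2)]\,dz$. For $k>0$, it
follows from (\ref{eq:herglotz}) that
\begin{equation}\label{eq:sumrule}
  \int_{-\infty}^{k^2}\nu\,dE
  =\frac43k^3-2k\overline W+4\int g(k,E)\,d\sigma(E),
\end{equation}
where
\begin{equation}
  g(k,z^2)=\frac1{2z}\ln\left|\frac{k+z}{k-z}\right|,\qquad
  g(k,-z^2)=\frac{\pi}{2z}-\frac1z\arctan\frac kz\le\frac1k .
\end{equation}
To justify the exchange of integrations, we integrate $h(z^2)$ along the
segment from $0$ to $ke^{i\phi}$, where Fubini's theorem applies, take the
real part, and let $\phi\downarrow0$. The kernel increases to its limit for
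$E>0$. For $E<0$ it is bounded by a multiple of $|E|^{-1/2}$, which is
integrable with respect to $\sigma$. Comparing with (\ref{eq:chi}), we see
that
\begin{equation}\label{eq:kernel}
  D(E)\equiv\int_0^{\rho_0(0)}d\lambda\,g(k_\lambda,E)\quad
  \begin{cases}=\alpha\chi(2\sqrt E), & E>0,\\
  \le\alpha\chi(0), & E<0 .\end{cases}
\end{equation}
The response to a potential of any strength is thus bounded by an average of
the linear response.

By the variational principle for orthonormal families, applied at each
quasimomentum,
\[
  \int_{w>\lambda}dq\;\overline{|u_q'|^2+(W-k_\lambda^2)|u_q|^2}
  \ge-\int_{-\infty}^{k_\lambda^2}\nu\,dE .
\]
With $n_\lambda=\int_{w>\lambda}dq\,|u_q|^2$ and $\lambda<\rho_0(0)$,
Eq.\ (\ref{eq:sumrule}) turns this into
$s(\lambda)+\overline{W(n_\lambda-2k_\lambda)}\ge-4\int g(k_\lambda,E)\,d\sigma$.
We have $\delta I=\int_0^\infty d\lambda\,(n_\lambda-2k_\lambda)$, and we
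write $S=S^-+S^+$ and $\delta I=\delta I^-+\delta I^+$ for the contributions
from $\lambda<\rho_0(0)$ and $\lambda>\rho_0(0)$, respectively. Integration
over $\lambda$ gives
\begin{equation}\label{eq:dual}
  \frac{S^-}{\alpha}+\overline{W\delta I^-}\ge-4\int D\,d\sigma
  \ge-\frac{\alpha\hat\chi}{2}\,\overline{W^2}.
\end{equation}
Optimizing over $W$, we obtain the basic inequality
\begin{equation}\label{eq:basic}
  S^-\ge\frac{1}{2\hat\chi}\,\overline{(\delta I^-)^2}.
\end{equation}
The other part is $\delta I^+=\int dq\,[w-\rho_0(0)]_+|u_q|^2\ge0$, which has
the mean value $m$, and $S^+=\alpha\int dq\,[w-\rho_0(0)]_+\overline{|u_q'|^2}$.
The maximum of $\delta I^+$ exceeds $m$ by at most half of its variation over
a period. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:excess}
  \overline{(\delta I^+)^2}\le m\left(m+L\sqrt{mS^+/\alpha}\right).
\end{equation}

The sum rule also limits the peak intensity. Let $r$ be any real smooth
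periodic function with $\overline r<y$, and use the Miura-type substitution
$W=r'+r^2-2yr$ \cite{Miura}. Then $\psi=\exp\int(r-y)\,dx$ is a positive
decaying solution for $E=-y^2$. Hence $-y^2$ lies below the spectrum, and
(\ref{eq:riccati}) holds with $z=y$. From (\ref{eq:chi}) and (\ref{eq:kernel})
we have $D(E)\le J/[2(E+y^2)]$ for $E>-y^2$, so that
$4\int D\,d\sigma\le2Jh(-y^2)=J\,\overline{r^2}$. Moreover,
$-\partial_x^2+W\ge-y^2$ implies $S^+/\alpha+\overline{W\delta I^+}\ge-y^2m$.
Adding this to the first inequality in (\ref{eq:dual}), we find
\[
  S/\alpha+y^2m\ge\overline{(2yr-r')\,\delta I-r^2(J+\delta I)} .
\]
This family of inequalities remains valid if $\delta I$ is mollified or $J$ is
increased. We may thus assume that $\delta I$ is smooth and $J+\delta I>0$,
and pass to the limit afterwards. The choice
$r=(\delta I'+2y\,\delta I)/[2(J+\delta I)]$ has $\overline r<y$. Dropping a
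total derivative, we obtain
\[
  S/\alpha+y^2m\ge
  \overline{\left[(\delta I')^2/4+y^2\,\delta I^2\right]/(J+\delta I)} .
\]
Let $\Phi=\delta I-J\ln(1+\delta I/J)$. The right-hand side is at least
$y\,\overline{|\Phi'|}\ge(2y/L)(\max\Phi-\min\Phi)$. It is also at least
$y^2\min\Phi$, because $\Phi\le\delta I^2/(J+\delta I)$. Consequently, for
almost every $x$,
\begin{equation}\label{eq:peak}
  \delta I-J\ln\left(1+\frac{\delta I}{J}\right)
  \le\left(1+\frac{yL}{2}\right)\left(m+\frac{S}{\alpha y^2}\right).
\end{equation}
The left-hand side is convex in $\delta I$, vanishes only for $\delta I=0$,
and grows linearly for large $\delta I$.

We now combine the two seas, and introduce the norm
$\|\delta I\|^2=\sum_j\overline{\delta I_j^2}/(2\hat\chi_j)$. From
(\ref{eq:b}) and (\ref{eq:conservation}),
\begin{equation}\label{eq:balance}
  F_0\ge\mathcal S-b\,\|\delta I\|^2
\end{equation}
for almost every $t$. Suppose that $b<1$. If $m_A=m_B=0$, then
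(\ref{eq:basic}) gives $\|\delta I\|^2\le\mathcal S$, and thus
$F_0\ge(1-b)\mathcal S$. In general, we put $\beta=(1-b)/2$ and
\begin{equation}\label{eq:X}
  X=\sum_j\left[\frac{m_j^2}{(1-b)\hat\chi_j}
  +\frac{L^2m_j^3}{4\alpha(1-b)^2\hat\chi_j^2}\right].
\end{equation}
Young's inequality applied to (\ref{eq:excess}) gives
$\|\delta I^+\|^2\le\beta(\mathcal S^++X)$, and therefore
\[
  \|\delta I\|^2\le(1+\beta)\|\delta I^-\|^2+(1+\beta^{-1})\|\delta I^+\|^2
  \le(1+\beta)(\mathcal S+X).
\]
Since $b(1+\beta)\le1-\beta$, Eq.\ (\ref{eq:balance}) yields
$F_0+X\ge\beta(\mathcal S+X)$. These bounds on $\mathcal S$ extend to every
$t$ by lower semicontinuity. We have thus proved our main result.
\emph{If both spectra satisfy (\ref{eq:class}) and $b<1$, then every
disturbance of finite free energy obeys, for all times,}
\begin{equation}\label{eq:main}
  \mathcal S(t)\le\frac{2(F_0+X)}{1-b},\qquad
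  \|\delta I(t)\|^2\le\frac{3(F_0+X)}{1-b}.
\end{equation}
\emph{If $m_A=m_B=0$, then}
\begin{equation}\label{eq:main0}
  \|\delta I(t)\|^2\le\mathcal S(t)\le\frac{F_0}{1-b}.
\end{equation}
\emph{In both cases (\ref{eq:peak}) bounds the peak intensities for all times.}

The right-hand sides tend to zero with the initial values of $S_j$ and $m_j$,
so the background is stable in the sense of Lyapunov. No smallness has been
assumed, however. The bounds are also uniform as $L\to\infty$, provided that
the amounts per period, $LF_0$ and $Lm_j$, remain bounded. A long stretch of
sea can therefore not feed an ever larger concentration of intensity. As an
illustration, let two Lorentzian or Gaussian seas be given arbitrary periodic
phase modulations $\theta_j(x)$ at $t=0$. Equations (\ref{eq:example}) and
(\ref{eq:main0}) then give
\begin{equation}
  \sum_j\frac{p_{jW}^2}{I_{j0}}\,\overline{\delta I_j^2}(t)
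  \le\frac1{1-b}\sum_jI_{j0}\,\overline{\theta_j'^{\,2}} .
\end{equation}
For equal widths, the condition $b<1$ becomes
\begin{equation}
  4\alpha p_W^2>\sqrt{16\zeta^2I_{A0}I_{B0}+\xi^2(I_{A0}-I_{B0})^2}
  -\xi(I_{A0}+I_{B0}),
\end{equation}
and its boundary is precisely where the growth rate found in
Ref.\ \cite{Shukla-etal} disappears.

We next show that the criterion is sharp. Suppose that $b>1$, and that
$\chi_A(K)$ and $\chi_B(K)$ reach their suprema at the same $K$, or both as
$K\to0$. For some $K>0$, the largest eigenvalue of
$-\Delta^{1/2}G\Delta^{1/2}$ then exceeds unity at $\Gamma=0$. It is
continuous in $\Gamma$ and tends to zero as $\Gamma\to\infty$, uniformly in
$K$. The positive roots $\Gamma$ of (\ref{eq:disprel}), taken over all $K$,
thus form a non-empty bounded set. We fix a pair $(K,\Gamma)$ for which
$\Gamma$ exceeds half the supremum of this set, and seek a solution
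\begin{equation}\label{eq:series}
  \rho=\rho_0+\sum_{n\ge1}\sum_{|l|\le n}\rho_{nl}(p)\,e^{n\Gamma t+ilKx}
\end{equation}
whose terms with $n=1$ form the real growing mode. For $n\ge2$,
Eq.\ (\ref{eq:kinetic}) requires that
\begin{eqnarray}
  &&(n\Gamma+2i\alpha lKp)\rho_{nl}-iV_{nl}[\rho_0(p+lK/2)-\rho_0(p-lK/2)]
  \nonumber\\
  &&\qquad=i\sum V_{n_1l_1}
  [\rho_{n_2l_2}(p+l_1K/2)-\rho_{n_2l_2}(p-l_1K/2)],
\end{eqnarray}
where the sum is over $n_1+n_2=n$ and $l_1+l_2=l$, with $n_1,n_2\ge1$.
Dividing by $n\Gamma+2i\alpha lKp$ and integrating over $p$, we obtain a
linear system for the two intensities, with the matrix
$1+\Delta(lK,n\Gamma)G$. These matrices are invertible by the choice of
$\Gamma$. Their inverses are uniformly bounded, since $|l|\le n$ and
$\Delta_j\le I_{j0}/n\Gamma$. The numbers
$a_n=\sum_{j,l}\int dp\,|\rho_{j,nl}|$ hence satisfy
$a_n\le C\sum_{n_1+n_2=n}a_{n_1}a_{n_2}$. Comparison with the Catalan numbers
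gives $a_n\le a_1(4Ca_1)^{n-1}$. The series (\ref{eq:series}) thus converges,
with all its $x$ derivatives, for $t$ below some $t_0$, and $\delta I\ne0$ at
sufficiently early times.

It remains to check that (\ref{eq:series}) is an admissible state. We solve
the linear equation (\ref{eq:nls}) with the potential
$\delta V=G\,\delta I=O(e^{\Gamma t})$ obtained from (\ref{eq:series}),
starting from plane waves at $t=-\infty$. The constant part of $V$ only
contributes a phase. The Duhamel formula gives
$u_q=e^{iqx-i\alpha q^2t}[1+O(e^{\Gamma t})]$, where the error is measured in
$H^2$ and is uniform in $q$. The Wigner function of these modes, with
$w=\rho_0$, solves the same linear equation as (\ref{eq:series}). It also has
the same limit as $t\to-\infty$ in the norm $\sum_l\int dp\,|\rho_l|$, and the
two coincide by Gronwall's inequality. Finally, the identity
\[
  \frac{d}{dt}\,\overline{\alpha|u_q'|^2+\delta V|u_q|^2}
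  =\overline{|u_q|^2\,\partial_t\delta V}
\]
gives $\overline{|u_q'|^2}-q^2=O(e^{\Gamma t})$ uniformly in $q$, and so
$S=O(e^{\Gamma t})$. Taking this solution at earlier and earlier times as
initial data, we conclude that
\emph{if $b>1$ and the two static responses peak at the same wavenumber, then
there are disturbances with $m_j=0$ and arbitrarily small $\mathcal S$ whose
intensity modulation grows to a fixed size.}
Thus $b=1$ is the exact nonlinear threshold for any two spectra in the class
(\ref{eq:class}) that are convex in $p^2$, whatever their widths and
intensities. It also follows that the constant in (\ref{eq:basic}) is optimal
for every spectrum in that class. A larger constant, valid for all $L$, would
make two identical seas with $\zeta=0$ stable slightly beyond $b=1$.

For Lorentzian seas we can also treat the threshold and its neighborhood.
Following an idea of Shepherd \cite{Shepherd}, we regard the state as a
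disturbance of a nearby stable spectrum. We take $w=\rho_0$ and choose
\begin{equation}
  \tilde\rho_0=\rho_0+a\epsilon\,p^2\exp(-p^2/\epsilon^2),
\end{equation}
where $a>0$ will be fixed and $\epsilon$ is small. Below, $c$ and $C$ are
positive constants which depend only on $\alpha$, $I_{j0}$, and $p_{jW}$. The
slopes of $\tilde\rho_0$ and $\rho_0$ have the ratio $1+O(\epsilon)$,
uniformly in $p$. Thus $\tilde\rho_0$ belongs to the class (\ref{eq:class}),
and it has the same maximum as $\rho_0$. By scaling,
$\tilde\chi(K)=\chi(K)+a\epsilon^2\gamma(K/\epsilon)$, where $\gamma$ is the
static response of $p^2\exp(-p^2)$. This function is bounded and continuous,
with $\gamma(0)=-\sqrt\pi/2\alpha$. We choose $K_1$ such that
$\gamma\le\gamma(0)/2$ on $[0,K_1]$. For $K\ge K_1\epsilon$ the Lorentzian has
$\chi(K)\le\hat\chi/(1+K_1^2\epsilon^2/4p_W^2)$. Hence, if $a$ is small enough,
$\tilde\chi(K)\le\hat\chi/(1+c\epsilon^2)$ for all $K$.

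According to (\ref{eq:S}), the free energy relative to $\tilde\rho_0$ is
\[
  \tilde S=S+\alpha\int dq\int_{\rho_0(q)}^{\tilde\rho_0(q)}d\lambda\,
  (\tilde k_\lambda^2-q^2)
  \le S+C\int dq\,\frac{(\tilde\rho_0-\rho_0)^2}{\rho_0^2}\le S+C\epsilon^7 .
\]
Here we have used that $\tilde k_\lambda^2=q^2$ at $\lambda=\tilde\rho_0(q)$,
and that $|d\tilde k_\lambda^2/d\lambda|\le C/\lambda^2$, as for the Lorentzian
itself. We apply (\ref{eq:basic}) with $\tilde\rho_0$ as the background. Since
$\overline I=I_0$, we have
$\overline{(I-\tilde I_0)^2}\ge\overline{\delta I^2}$, and thus
$(1+c\epsilon^2)\|\delta I\|^2\le\mathcal S+C\epsilon^7$. Equation
(\ref{eq:balance}) then gives
\[
  (1-b+c\epsilon^2)\|\delta I\|^2\le F_0+C\epsilon^7 ,
\]
first for almost every $t$, and then for every $t$ by Fatou's lemma. We let
$\epsilon^2$ be the larger of $2[b-1]_+/c$ and $[F_0]_+^{2/7}$, or let
$\epsilon\to0$ if both vanish. It follows that
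\emph{for Lorentzian seas with $w=\rho_0$, and for sufficiently small
$[b-1]_+$ and $[F_0]_+$,}
\begin{equation}\label{eq:saturation}
  \|\delta I(t)\|^2\le C\left([b-1]_+^{5/2}+[F_0]_+^{5/7}\right)
\end{equation}
\emph{for all times and all periods.} Such disturbances therefore remain small
at $b=1$ as well, and the level which the instability can reach tends to zero
as $b\downarrow1$.

To summarize, we have shown that the suppression of the modulational
instability of crossing seas by spectral broadening persists in the fully
nonlinear wave-kinetic equations. When $b<1$, the mean square modulation and
the peak intensity are bounded for all times by (\ref{eq:main}) and
(\ref{eq:peak}), for disturbances of any amplitude. For Lorentzian and
Gaussian spectra the nonlinear threshold coincides with the linear one, and
for Lorentzian spectra (\ref{eq:saturation}) shows that the onset of the
instability is gradual. It should be kept in mind that these results concern
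one-dimensional comoving seas with symmetric single-peaked spectra. If the two
static responses peak at different wavenumbers, we have only shown that $b<1$
is sufficient. Finally, the bounds apply to the ensemble averaged intensities
of the wave-kinetic model, and they do not exclude rare large waves in an
individual realization of the sea.

\end{document}
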